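\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{open}{Open problem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\PGW}{\mathrm{PGW}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\At}{A_{\rm tree}}
\newcommand{\Ac}{A_{\rm cyc}}
\newcommand{\Ax}{A_{\rm cx}}

\begin{document}

\noindent{\sc\LARGE The Community Detection Boundary\\[3pt] in the Poisson Regime}

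\bigskip\noindent
We study when a small community can be detected in a random network of bounded mean degree. The null model is the Erd\H{o}s--R\'enyi graph on $N$ nodes with connection probability $\lambda_0/N$. The alternative raises this probability to $\lambda_1/n$ inside an unknown set of $n\asymp N^\kappa$ nodes, where $0<\kappa\le1/2$. \citet{VAC} bounded the critical value of $\lambda_1$ from both sides and asked for its exact value. We determine it for every $\lambda_0$ and $\kappa$. An asymptotically powerful test exists if, and only if, $\lambda_1>1$ or a weighted count of the subtrees of a Poisson Galton--Watson tree has an infinite moment of order $1/(1-\kappa)$. This criterion reduces to one scalar inequality, and it is also valid on the boundary, including at $\lambda_1=1$. Whenever detection is possible with $\lambda_1\le1$, it can be done in nearly linear time. On and below the boundary, for $\kappa<1/2$, we compute the limit of the minimax risk.
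\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Before searching a network for a tightly knit group of nodes, one may ask whether such a group exists. We treat this question as a test between two random graph models. The data is a graph $\cG$ on $[N]=\{1,\dots,N\}$. Under the null distribution $\P_0$, it is an Erd\H{o}s--R\'enyi graph $\G(N,p_0)$. Under the alternative $\P_S$, where $S\subset[N]$ is an unknown set of size $n$, the pairs inside $S$ are connected with probability $p_1$ instead of $p_0$, and all pairs remain independent. We work in the \emph{Poisson regime}, where $N\to\infty$ and
\begin{equation}\label{regime}
p_0=\frac{\lambda_0}{N},\qquad p_1=\frac{\lambda_1}{n},\qquad \lambda_0,\lambda_1>0\text{ are fixed},\qquad \frac{n}{\log N}\to\infty,\qquad \frac nN\to0 .
\end{equation}

\subsection{Hypothesis testing}

The risk of a test $\phi$ is $\gamma_N(\phi)=\P_0(\phi=1)+\max_{|S|=n}\P_S(\phi=0)$, and $\gamma_N^*=\inf_\phi\gamma_N(\phi)$ is the minimax risk. A test is \emph{asymptotically powerful} when its risk tends to zero. Let $\bar\P_1$ be the average of the $\P_S$ over $|S|=n$. The likelihood ratio $L=d\bar\P_1/d\P_0$ is invariant under relabeling of the nodes, so that
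\begin{equation}\label{risk}
\gamma_N^*=1-\TV(\P_0,\bar\P_1)=\E_0[1\wedge L],
\end{equation}
where $\TV$ is the total variation distance.

\subsection{Previous work}

This problem was studied by \citet{ACV} for dense graphs and by \citet{VAC} for sparse graphs. We use two results of the latter paper, both valid under \eqref{regime}. Counting edges is asymptotically powerful when $n^2/N\to\infty$ (their Proposition~1). The broad scan test, an exhaustive search for dense subgraphs, is asymptotically powerful when $\lambda_1>1$ (their Theorem~1).

For $n=N^\kappa$ with $\kappa<1/2$, their Theorem~5 shows that no test is asymptotically powerful when
\begin{equation}\label{old}
\lambda_1<1\quad\text{and}\quad \log\frac{e\lambda_1^2}{\lambda_0}<\frac{1-2\kappa}{\kappa}\,(\lambda_1-1-\log\lambda_1).
\end{equation}
Thus the critical value of $\lambda_1$ is $1$ when $\lambda_0\ge e$. For $\lambda_0<e$ they obtain upper bounds from the largest connected component and from the number of subtrees of a given size, but these do not match \eqref{old}. Their Open problem~1 asks for the critical value as a function of $\lambda_0$ and $\kappa$. They also show that counting triangles always does better than guessing.

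To our knowledge the gap has remained open. Later work on detection in sparse graphs includes \citet{MST} on planted paths, stars and regular trees, and \citet{EH} and \citet{CL} on general planted subgraphs. For the recovery of a community of linear or nearly linear size, \citet{Mon} and \citet{HWX} analyze belief propagation and find a threshold at $e\lambda_1^2/\lambda_0=1$. The recursion \eqref{rde} below is a limiting form of theirs.

\subsection{Contribution}

Let $\PGW(\lambda)$ denote the Galton--Watson tree with $\Poi(\lambda)$ offspring. A \emph{root subtree} of a rooted tree is a finite subtree containing the root. For $\lambda_1\le1$ and $\cT\sim\PGW(\lambda_0)$, define
\begin{equation}\label{Z}
z=\frac{\lambda_1e^{-\lambda_1}}{\lambda_0},\qquad Z=\sum_{T\text{ root subtree of }\cT}z^{|T|},
\end{equation}
where $|T|$ is the number of nodes. For $1\le\beta\le2$, let $g_\beta(x)=(1+x)^\beta-1-x^\beta$ and
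\begin{equation}\label{Psi}
\Psi_\beta(\lambda_0,\lambda_1)=\lambda_0z^\beta\exp\big(1+\lambda_0\,\E g_\beta(Z)\big).
\end{equation}
We will see that $\Psi_\beta$ is finite, continuous and strictly increasing in $\lambda_1$, and that $\Psi_\beta\le1$ exactly when $\E Z^\beta<\infty$. The critical value is
\begin{equation}\label{tau}
\tau(\lambda_0,\kappa)=\max\big\{\lambda_1\in(0,1]:\ \Psi_{1/(1-\kappa)}(\lambda_0,\lambda_1)\le1\big\}.
\end{equation}
For $n\asymp N^\kappa$ with $0<\kappa\le1/2$, our results are as follows; see also Table~\ref{tab}.

\medskip\noindent{\bf Above the boundary.} If $\tau<\lambda_1\le1$, a test computable in $O(N\log^3N)$ operations is asymptotically powerful (Theorem~\ref{thm:comb}).

\medskip\noindent{\bf On and below the boundary.} If $\lambda_1\le\tau$, no test is asymptotically powerful (Theorem~\ref{thm:lower}). This includes the case $\lambda_1=\tau=1$, where the community is a critical random graph.

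\medskip\noindent{\bf The limiting risk.} If $\lambda_1\le\tau$ and $\kappa<1/2$, then $\gamma_N^*$ converges to an explicit number in $(0,1)$ that does not depend on $\kappa$ (Theorem~\ref{thm:risk}). The limiting risk therefore jumps at $\lambda_1=\tau$.

\begin{table}[ht]
\centering
\caption{The Poisson regime with $n\asymp N^\kappa$ and $0<\kappa\le1/2$. The variable $\Lambda$ is defined in Section~\ref{sec:risk}. The last column is due to \citet{VAC}.}\label{tab}
\medskip\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c||c|c|c}
 & $\lambda_1\le\tau$ & $\tau<\lambda_1\le1$ & $\lambda_1>1$\\\hline
Powerful test & none & {\sc Comb test} & {\sc Broad scan test}\\
$\lim\gamma_N^*$ & $\E[1\wedge\Lambda]$ if $\kappa<1/2$ & $0$ & $0$
\end{tabular}
\end{table}

\subsection{Methodology for the lower bounds}

The bound \eqref{old} comes from the second moment of $L$, truncated according to the graph inside $S$. The exact boundary also depends on the background trees attached to the community, and we reach it by bounding concave functions of $L$ under the alternative. We expand $L$ as a polynomial in the edge variables and give different occurrences of a variable independent copies. This can only increase the mean of a concave function, and it turns overlapping neighborhoods into independent Galton--Watson trees.

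Related comparisons between lattices and trees are known for directed polymers \citep{CV,Ngu,Junk}. Our use of size-biasing is in the spirit of \citet{LPP}. The limit $\Lambda$ is a product over cycles, as in small subgraph conditioning \citep{RW,Jan,MNS}, except that here each cycle is weighted by the trees attached to it.

\subsection{Content}

Section~\ref{sec:prelim} collects the properties of $Z$ and $\tau$ and some general tools. Section~\ref{sec:test} presents the test, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:disc} discusses adaptation and what remains open. Section~\ref{sec:aux} contains the deferred proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and notation}

We assume \eqref{regime} throughout, and $\lambda_1\le1$ unless stated otherwise. We put $r=\lambda_1/\lambda_0$, so that $z=re^{-\lambda_1}$. We write $(N)_k=N(N-1)\cdots(N-k+1)$, and ``whp'' means with probability tending to one. The distance $\TV$ between two random graphs is that between their laws.

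A graph $J$ has node set $V(J)$, with $\vv(J)$ nodes, $\ee(J)$ edges and $\aut(J)$ automorphisms; these must fix the root if $J$ is rooted. A connected graph is \emph{unicyclic} if $\ee=\vv$ and \emph{complex} if $\ee>\vv$. The \emph{total excess} of a graph is the sum of $\ee-\vv$ over its complex components. It cannot decrease when an edge is added.

Suppose each pair of nodes is independently resampled from the null model with some given probability. This preserves $\P_0$, and it lowers $p_1$ to any chosen value above $p_0$. In particular, $\gamma_N^*$ is nonincreasing in $\lambda_1$.

\subsection{Weighted subtrees of a Galton--Watson tree}

Let $Z^{(t)}$ be the part of the sum \eqref{Z} over root subtrees of height less than $t$. Then $Z^{(0)}=0$ and $Z^{(t)}\uparrow Z$. Splitting at the root gives
\begin{equation}\label{rde}
Z^{(t+1)}\overset{d}{=}z\prod_{i=1}^{D_0}\big(1+Z_i^{(t)}\big),\qquad Z\overset{d}{=}z\prod_{i=1}^{D_0}(1+Z_i),
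\end{equation}
with $D_0\sim\Poi(\lambda_0)$ and independent copies on the right.

\begin{lem}\label{lem:Z}
Let $1\le\beta\le2$.
\begin{enumerate}
\item[(a)] $\E Z=r$.
\item[(b)] $\Psi_\beta(\lambda_0,\lambda_1)$ is finite and jointly continuous in $(\beta,\lambda_0,\lambda_1)$. It is strictly increasing in $\lambda_1\in(0,1]$ and tends to $0$ as $\lambda_1\to0$.
\item[(c)] If $\Psi_\beta\le1$, then $\lambda_0\E Z^\beta\le1$. If $\Psi_\beta>1$, then $\E Z^\beta=\infty$.
\item[(d)] If $\Psi_\beta\le1$ and $1<\beta'<\beta$, then $\lambda_0\E Z^{\beta'}<1$ and $\Psi_{\beta'}<1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{rde}, $y_t=\lambda_0\E Z^{(t)}$ satisfies $y_0=0$ and $y_{t+1}=\lambda_1e^{-\lambda_1}e^{y_t}$. It increases to the smallest fixed point, which is $\lambda_1$ because $\lambda_1\le1$.

(b) We have $g_\beta(0)=0$ and $0\le g_\beta'\le\beta$. Hence
\begin{equation}\label{approx}
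0\le\lambda_0\E g_\beta(Z)-\lambda_0\E g_\beta(Z^{(t)})\le\beta(\lambda_1-y_t)\qquad\text{for all }t\ge0.
\end{equation}
The case $t=0$ gives finiteness and the limit as $\lambda_1\to0$. The right-hand side tends to zero uniformly in the parameters, by Dini's theorem. The law and the mean of $Z^{(t)}$ are continuous in $(\lambda_0,\lambda_1)$, by induction on $t$. So $\E g_\beta(Z^{(t)})$ is jointly continuous, and therefore so is $\Psi_\beta$. Finally, $z$ is strictly increasing in $\lambda_1\in(0,1]$, and $Z$ increases with $z$.

(c) Let $u_t=\lambda_0\E[(Z^{(t)})^\beta]$, which increases to $u=\lambda_0\E Z^\beta$. By \eqref{rde},
\[
u_{t+1}=\lambda_0z^\beta\exp\big(\lambda_0\E[(1+Z^{(t)})^\beta-1]\big)=c_te^{u_t},\qquad c_t=\lambda_0z^\beta e^{\lambda_0\E g_\beta(Z^{(t)})}\uparrow\Psi_\beta/e .
\]
If $\Psi_\beta\le1$, then $u_t\le1$ for all $t$ by induction. Conversely, if $u<\infty$, passing to the limit gives
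\begin{equation}\label{ueq}
\Psi_\beta=ue^{1-u}\le1 .
\end{equation}

(d) We have $\lambda_0\E Z\le1$ and $\lambda_0\E Z^\beta\le1$, and $Z$ is positive and not constant. So H\"older's inequality is strict and gives $\lambda_0\E Z^{\beta'}<1$. Now apply \eqref{ueq} to $\beta'$.
\end{proof}

In particular, $\tau$ is well defined, and \eqref{approx} approximates $\Psi_\beta$ by trees of finite depth with an explicit error. Note that $\Psi_1=\lambda_1e^{1-\lambda_1}$ and $\Psi_2=e\lambda_1^2/\lambda_0$.

\begin{prp}[Shape of the boundary]\label{prp:tau}
Let $0<\kappa\le1/2$ and $\tau=\tau(\lambda_0,\kappa)$.
\begin{enumerate}
\item[(a)] If $\kappa=1/2$, then $\tau=1\wedge\sqrt{\lambda_0/e}$.
\item[(b)] If $\kappa<1/2$, then $\tau>\sqrt{\lambda_0/e}$ for all $\lambda_0<e$. Moreover, there is $\lambda_*(\kappa)<e$ such that $\tau=1$ for all $\lambda_0\ge\lambda_*(\kappa)$.
\item[(c)] If $\lambda_0\le1$, then $\tau<1$. As $\lambda_0\to0$, we have $\tau\sim e^{\kappa-1}\lambda_0^\kappa$.
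\end{enumerate}
\end{prp}

\begin{proof}
Let $\beta=1/(1-\kappa)$. Part (a) follows from the formula for $\Psi_2$. If $\beta<2$, then $\Psi_2\le1$ implies $\Psi_\beta<1$ by Lemma~\ref{lem:Z}(d), and (b) follows by continuity. If $\lambda_1=1$ and $\lambda_0\le1$, Jensen's inequality gives $\lambda_0\E Z^\beta>\lambda_0^{1-\beta}\ge1$, so $\tau<1$. In that case $\Psi_\beta(\lambda_0,\tau)=1$, and \eqref{approx} with $t=0$ yields $\tau e^{-\tau}\le e^{\kappa-1}\lambda_0^\kappa\le\tau$. This proves (c).
\end{proof}

The lower bounds involve a second sum. Take a $\PGW(\lambda_1)$ tree and attach an independent copy $Z_x$ of $Z$ to each node $x$. For $\theta\ge1$, define
\begin{equation}\label{V}
V_\theta=\sum_{T\text{ root subtree}}\ \prod_{x\in T}(\theta Z_x).
\end{equation}
The next lemma is proved in Section~\ref{sec:V}.

\begin{lem}\label{lem:V}
Let $1<\beta\le2$ and $\Psi_\beta\le1$. Then $\E V_1^{\beta-1}<\infty$. Moreover, for each $0<s<\beta-1$ there is $\theta>1$ such that $\lambda_1\E V_\theta^s<1$.
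\end{lem}

\subsection{Some general results}

\begin{lem}[Decoupling]\label{lem:dec}
Let $F=\sum_\alpha c_\alpha\prod_{i\in I_\alpha}x_i$ be a finite sum, where $c_\alpha\ge0$, each $I_\alpha$ is a finite set, and the $x_i$ are independent, nonnegative and integrable. Give each occurrence $(\alpha,i)$ of a variable an arbitrary label $\gamma(\alpha,i)$, and set
\[
\hat F=\sum_\alpha c_\alpha\prod_{i\in I_\alpha}x_{i,\gamma(\alpha,i)} .
\]
Here the $x_{i,\gamma}$ are independent and $x_{i,\gamma}$ is distributed as $x_i$, except that $x_{i,*}=\E x_i$ for a special label $*$. Then $\E\varphi(F)\le\E\varphi(\hat F)$ for every concave $\varphi:[0,\infty)\to[0,\infty)$.
\end{lem}

\begin{proof}
Make the replacement for one index $i$ at a time, conditioning on all the other variables. It changes $A+Bx_i$ into $A+\sum_\gamma B_\gamma x_{i,\gamma}$, where $A,B_\gamma\ge0$ and $B=\sum_\gamma B_\gamma$. If $B>0$, concavity gives
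\[
\E\varphi\Big(A+\sum_\gamma B_\gamma x_{i,\gamma}\Big)\ge\sum_\gamma\frac{B_\gamma}{B}\,\E\varphi(A+Bx_{i,\gamma})\ge\E\varphi(A+Bx_i).\qedhere
\]
\end{proof}

We also need some classical facts.

\begin{lem}\label{lem:std}
Consider $\G(m,q)$ with $m\to\infty$.
\begin{enumerate}
\item[(a)] Let $mq\to\lambda\in(0,\infty)$ and fix $M$ and $t$. The numbers of cycles of lengths $\ell=3,\dots,M$ converge in law to independent $\Poi(\lambda^\ell/2\ell)$ variables. Jointly, the neighborhoods of radius $t$ of these cycles converge to disjoint cycles with an independent $\PGW(\lambda)$ tree, cut at depth $t$, rooted at each node.
\item[(b)] If $mq\le1$, the total excess is $O_P(1)$. If $\limsup mq<1$, it is zero whp.
\item[(c)] If $mq\le\lambda\le1$, then $\Bin(m-1,q)$ is stochastically smaller than $\Poi(\lambda)$. Also, a $\PGW(\lambda)$ tree has more than $k$ nodes with probability at most $k^{-1/2}$, for every integer $k\ge1$.
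\end{enumerate}
\end{lem}

Part (a) is the usual Poisson limit for short cycles, applied to cycles with a prescribed neighborhood; see \citet[Ch.~3]{JLR} for the method. For (b), see \citet{JKLP} and \citet[Ch.~5]{JLR}. For (c), note that $-(m-1)\log(1-q)\le(m-1)q/(1-q)\le mq$, and that a $\PGW(1)$ tree has $j$ nodes with probability $e^{-j}j^{j-1}/j!\le(2\pi)^{-1/2}j^{-3/2}$.

\section{An optimal test}\label{sec:test}

The test looks for a long path in which every node is attached to a neighborhood of a rare kind.

The \emph{$t$-ball} at a node $w$ of a graph consists of $w$, as root, and all the edges having an endpoint at distance less than $t$ from $w$. For a rooted tree $b$ of height at most $t$, let $\iota(b)$ be its number of nodes at depth less than $t$. The $t$-ball at the root of $\PGW(\lambda_0)$ is isomorphic to $b$ with probability
\[
\pi(b)=\lambda_0^{|b|-1}e^{-\lambda_0\iota(b)}/\aut(b).
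\]
Fix $t\ge1$ and a finite set $\cB$ of such trees with $\rho:=\lambda_0^2\,\pi(\cB)\in(0,1)$. A \emph{comb of length $j$} is a path $v_1,\dots,v_j$ in $\cG$, together with edges $v_1w_1,\dots,v_jw_j$, that has two properties:
\begin{itemize}
\item for each $i$, the $t$-ball at $w_i$ in $\cG-v_iw_i$ is isomorphic to a tree in $\cB$;
\item these balls share no node with each other or with the path.
\end{itemize}
The \emph{comb test} rejects when $\cG$ contains a comb of length $\ell=\lceil\log(N\log N)/\log(1/\rho)\rceil$.

\begin{thm}[Comb test]\label{thm:comb}
Let $0<\kappa\le1/2$, $n\ge N^{\kappa-o(1)}$ and $\tau(\lambda_0,\kappa)<\lambda_1\le1$. There are $t$ and $\cB$, not depending on $N$, for which the comb test is asymptotically powerful. The same holds for a version of the test that uses $O(N\log^3N)$ operations on the adjacency lists.
\end{thm}

\begin{proof}
We first control the test under the null, for any $t$ and $\cB$. A comb of length $j\le\ell$ with balls $b_1,\dots,b_j$ is a tree with $k=j+\sum_i|b_i|=O(\log N)$ nodes. It can be placed in $[N]$ in at most $N^k/\prod_i\aut(b_i)$ ways. Each placement is realized with probability at most $p_0^{k-1}(1-p_0)^{(N-k)\sum_i\iota(b_i)}$. Summing over the $b_i$ gives, uniformly in $j\le\ell$,
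\begin{equation}\label{count}
\E_0[\text{number of combs of length }j]\le(1+o(1))\,N\lambda_0^{2j-1}\pi(\cB)^j=O(N\rho^j).
\end{equation}
The probability of type I error is thus $O(1/\log N)$.

\medskip
Next we choose $t$ and $\cB$. Let $\beta=1/(1-\kappa)$ and $c=\P(\Poi(\lambda_1)\ge2)/r$. Since $\Psi_\beta>1$, Lemma~\ref{lem:Z} gives $\E Z^{\beta'}=\infty$ for some $\beta'<\beta$. Hence $\limsup_{x\to\infty}x^\beta\P(Z>x)=\infty$, and we can fix $x$ with
\[
\lambda_0^2\,\P(Z>x)<1\qquad\text{and}\qquad c\,x\,\P(Z>x)^{1-\kappa}>4\lambda_0^{2\kappa}.
\]
The variable $Z^{(t)}$ is a function $Z^{(t)}(b)$ of the $t$-ball $b$ at the root, and $\P(Z^{(t)}>x)\uparrow\P(Z>x)$. So there are $t$ and a finite set $\cB\subset\{b:Z^{(t)}(b)>x\}$ such that
\begin{equation}\label{choice}
\rho<1\qquad\text{and}\qquad c\,x\,\pi(\cB)\ge4\rho^\kappa .
\end{equation}

\medskip
We now show that a comb exists whp under $\P_S$, by revealing pairs one at a time. A node becomes \emph{used} when it is chosen as a starting point or found at the end of a revealed edge. We only reveal pairs with a used endpoint.

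A \emph{trial} starts from an unused node $v_1\in S$ and makes up to $\ell$ steps. It stops at the first failure. Step $i$ has two parts.
\begin{enumerate}
\item[(i)] Reveal pairs between $v_i$ and unused nodes of $S$ until two neighbors, $w_i$ and $v_{i+1}$, are found. The step fails if there are fewer than two.
\item[(ii)] Explore the $t$-ball at $w_i$ in $\cG-v_iw_i$. The step fails as soon as a new edge leads to a used node, or the ball outgrows all trees in $\cB$. It also fails if the completed ball is not in $\cB$.
\end{enumerate}
A trial with $\ell$ successful steps exhibits a comb of length $\ell$. We run $\lfloor n/\log^2N\rfloor$ trials. Each uses $O(\log N)$ nodes, so only $o(n)$ nodes are ever used. The estimates below are conditional on the past and uniform over it.

Part (i) succeeds with probability $cr+o(1)$. For part (ii), take $b\in\cB$ and a root subtree $T\subset b$ of height less than $t$. Embed $b$ by sending the root to $w_i$, the rest of $T$ to unused nodes of $S$, and $b\setminus T$ to unused nodes outside $S$. There are $(1+o(1))n^{|T|-1}N^{|b|-|T|}$ such embeddings.

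The edges of an embedded copy have not been revealed. Every revealed pair that touches the copy, other than $v_iw_i$, is a non-edge. So the copy equals the ball with probability at least
\[
(1+o(1))\,p_1^{|T|-1}p_0^{|b|-|T|}e^{-\lambda_1|T|-\lambda_0\iota(b)} .
\]
Each copy arises from at most $\aut(b)$ choices of $T$ and the embedding. Therefore part (ii) succeeds with probability at least
\[
(1+o(1))\sum_{b\in\cB}\pi(b)\sum_Tr^{|T|-1}e^{-\lambda_1|T|}=(1+o(1))\sum_{b\in\cB}\pi(b)\frac{Z^{(t)}(b)}{r}\ge(1+o(1))\frac{x\,\pi(\cB)}{r}.
\]
By \eqref{choice}, for large $N$ each step succeeds with probability at least $2\rho^\kappa$. Each trial then succeeds with probability at least $2^\ell\rho^{\kappa\ell}\ge2^\ell(\rho/(N\log N))^\kappa$. Since $2^\ell$ is at least a fixed positive power of $N$, and there are at least $N^{\kappa-o(1)}$ trials, some trial succeeds whp.

\medskip
Finally, we bound the running time. List the combs of length at most $\ell$ by depth-first search, marking the nodes of the current comb. If $\Delta$ is the maximum degree, there are at most $N\Delta$ candidates for $(v_1,w_1)$, and each comb has at most $\Delta^2$ candidate extensions. Each candidate is checked in $O(1)$ operations. Under $\P_0$ we have $\Delta\le\log N$ whp, and there are $O_P(N)$ combs in all by \eqref{count}. So whp the search ends within $N\log^3N$ operations. If it has not ended by then, we stop and reject. This adds $o(1)$ to the risk.
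\end{proof}

\section{Information theoretic lower bounds}\label{sec:lower}

\subsection{No test is asymptotically powerful}

\begin{thm}\label{thm:lower}
Let $0<\kappa\le1/2$, $n=O(N^\kappa)$ and $\lambda_1\le\tau(\lambda_0,\kappa)$. If $\lambda_1=1$, assume also that $n/\log^3N\to\infty$. Then $\liminf\gamma_N^*>0$.
\end{thm}

Together with Theorem~\ref{thm:comb}, and the broad scan test for $\lambda_1>1$, this gives the boundary.

\begin{cor}\label{cor}
Let $0<\kappa\le1/2$, $n\asymp N^\kappa$ and $\lambda_0,\lambda_1>0$. An asymptotically powerful test exists if, and only if, $\lambda_1>\tau(\lambda_0,\kappa)$.
\end{cor}

For $\lambda_1\ne\tau$, the same conclusion holds if we only assume $\log n/\log N\to\kappa\in[0,1/2)$, with $\tau(\lambda_0,0)=1$. Indeed, if $\lambda_1<\tau$, then Theorem~\ref{thm:lower} applies with a slightly larger $\kappa$, by Lemma~\ref{lem:Z}(b).

\medskip
The assumptions of Theorem~\ref{thm:lower} are in force for the rest of this section, and $\beta=1/(1-\kappa)$. Let $q=(p_1-p_0)/(1-p_0)$. Choose $S$ uniformly among the sets of size $n$, and let $H$ be a $\G(n,q)$ graph on $S$. Then $\bar\P_1$ is the law of $\cG_0\cup H$, where $\cG_0\sim\G(N,p_0)$ is independent of $H$. Since $n^2=O(N)$, for large $N$ we have
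\begin{equation}\label{q}
\lambda_1-O(1/n)\le nq\le\lambda_1(1-p_0).
\end{equation}
This remains true if we subtract a constant from $n$ and keep $q$ unchanged.

Let $\mu$ be the law of the edge set of $H$. For a fixed $M\ge2$, let $\mu_M$ be this law conditioned on having no cycle of length at most $M$, so that $\mu_2=\mu$. By Lemma~\ref{lem:std}(a), the probability of the conditioning event tends to $\exp(-\sum_{\ell=3}^M\lambda_1^\ell/2\ell)\ge\sqrt{2/M}$. Thus, for large $N$,
\begin{equation}\label{muM}
\mu_M\le\sqrt M\,\mu .
\end{equation}

To compare with Poisson trees of mean exactly $\lambda_0$, we use a slightly sparser background $\cG'\sim\G(N,p')$, independent of $H$, where
\[
p'=1-e^{-p_0}\in[p_0(1-p_0),\,p_0].
\]
Adding independent edges to $\cG'$ produces $\cG_0$. So, whatever the law of $H$,
\begin{equation}\label{dp}
\TV(\cG_0\cup H,\cG_0)\le\TV(\cG'\cup H,\cG').
\end{equation}
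For $H\sim\mu_M$, the likelihood ratio of $\cG'\cup H$ with respect to $\cG'$ is
\[
L_M(G)=\sum_{H'}\mu_M(H')\prod_{f\in H'}\frac{\one\{f\in G\}}{p'} .
\]

\begin{prp}\label{prp:main}
Let $q$ be any sequence satisfying \eqref{q}.
\begin{enumerate}
\item[(a)] If $H\sim\mu$, then $L_2(\cG'\cup H)=O_P(1)$.
\item[(b)] If $\kappa<1/2$ and $H\sim\mu_M$, then $\limsup_N\TV(\cG'\cup H,\cG')\le\delta_M$. Here $\delta_M$ depends only on $(M,\lambda_0,\lambda_1,\kappa)$, and $\delta_M\to0$ as $M\to\infty$.
\end{enumerate}
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By \eqref{risk} and \eqref{dp},
\[
\gamma_N^*\ge\E[1\wedge L_2(\cG')]=\E\big[1\wedge L_2(\cG'\cup H)^{-1}\big].
\]
This is bounded away from zero by Proposition~\ref{prp:main}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:main}]
Let $\eps=n/(rN)$, and let $(Z_u)_{u\in[N]}$ be independent copies of $Z$, independent of $H$. We identify a set of edges $J$ with the graph it spans, and define
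\[
a(J)=\eps^{\vv(J)-\ee(J)}\prod_{u\in V(J)}Z_u,\qquad R(H)=\sum_{\emptyset\ne J\subset H}\exp\big(C_0\,\vv(J)^{6/5}n^{-1/5}\big)\,a(J).
\]
The main step is the following comparison, proved in Section~\ref{sec:comp}.

\begin{lem}\label{lem:comp}
There is a constant $C_0$ such that, for $N$ large, every fixed $H$ in the support of $\mu$, and every nondecreasing concave $\varphi\ge0$,
\[
\E\varphi\big(L_M(\cG'\cup H)\big)\le\E\varphi\big(1+\sqrt M\,R(H)\big).
\]
\end{lem}

We bound $R(H)$ through the connected subgraphs of $H$. For $\vartheta\ge1$, let $\At(\vartheta)$, $\Ac^M(\vartheta)$ and $\Ax(\vartheta)$ be the sums of $\vartheta^{\vv(J)}a(J)$ over the nonempty connected $J\subset H$ that are, respectively, trees, unicyclic with a cycle longer than $M$, and complex. These sums increase with $\vartheta$.

Define $s$ by $1/s=1/(\beta-1)+1/8$. Using Lemma~\ref{lem:V}, fix $\theta>1$ such that $\chi:=\lambda_1\E V_\theta^s<1$. The next lemma is proved in Section~\ref{sec:sums}.

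\begin{lem}\label{lem:sums}
Let $H\sim\mu$.
\begin{enumerate}
\item[(a)] $\At(\theta)=O_P(n^{1/8})$ and $\At(1)=O_P(1)$. If $\kappa<1/2$, then $\At(1)=o_P(1)$.
\item[(b)] $\E[\Ac^M(\theta)^s]\le\chi^{M}/(1-\chi)$ for every $M\ge2$.
\item[(c)] $\Ax(\sqrt\theta)=o_P(1)$.
\item[(d)] $R(H)\le\exp\big(\At(1)+\Ac^2(1)\big)-1+o_P(1)$.
\end{enumerate}
\end{lem}

In particular, $R(H)=O_P(1)$ under $\mu$. Lemma~\ref{lem:comp} with $\varphi(x)=1\wedge(x/B)$ gives
\[
\P\big(L_2(\cG'\cup H)\ge B\big)\le\E\Big[1\wedge\frac{1+\sqrt2R(H)}{B}\Big].
\]
Letting $N\to\infty$ and then $B\to\infty$ proves part (a).

We turn to part (b). Under $\mu_M$ we have $\Ac^2=\Ac^M$, and the $o_P(1)$ terms remain $o_P(1)$ by \eqref{muM}. By \eqref{muM} and Markov's inequality, $\Ac^M(1)>1/M$ with probability at most $M^{1/2+s}\chi^M/(1-\chi)$. Take $\varphi(x)=x/(1+x)$, which satisfies $\varphi\le1$ and $\varphi(1+y)\le1/2+y/4$. The two lemmas give
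\[
\limsup_N\E\varphi\big(L_M(\cG'\cup H)\big)\le\frac12+\eta_M,\qquad \eta_M=\frac{\sqrt M(e^{1/M}-1)}4+\frac{M^{1/2+s}\chi^M}{1-\chi}.
\]
Write $Y=L_M(\cG')$, so that $\E Y=1$. A change of measure and the Cauchy--Schwarz inequality give
\[
\E\varphi\big(L_M(\cG'\cup H)\big)=\E\frac{Y^2}{1+Y}=\frac12+\frac14\,\E\frac{(Y-1)^2}{1+Y}\ge\frac12+\frac18\big(\E|Y-1|\big)^2 .
\]
The total variation distance equals $\frac12\E|Y-1|$, so we may take $\delta_M=\sqrt{2\eta_M}$.
\end{proof}

\subsection{The limiting risk}\label{sec:risk}

Let $\nu_\ell\sim\Poi(\lambda_0^\ell/2\ell)$ for $\ell\ge3$, and let $Z_{\ell,i,j}$ be copies of $Z$, all independent. Define
\[
\Lambda_M=\prod_{\ell=3}^M\bigg[e^{-\lambda_1^\ell/2\ell}\prod_{i=1}^{\nu_\ell}\Big(1+\prod_{j=1}^\ell Z_{\ell,i,j}\Big)\bigg].
\]
Since $\E Z=\lambda_1/\lambda_0$, each factor in square brackets has mean one. So $(\Lambda_M)$ is a nonnegative martingale, and we let $\Lambda$ be its almost sure limit.

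\begin{thm}\label{thm:risk}
Under the assumptions of Theorem~\ref{thm:lower} with $\kappa<1/2$,
\[
\gamma_N^*\to\E[1\wedge\Lambda]\in(0,1).
\]
\end{thm}

\begin{proof}
Fix $M\ge3$ and put $\sigma=\sum_{\ell=3}^M\lambda_1^\ell/2\ell$. Let $H\sim\mu$, and let $H^\circ$ be the union of the components of $H$ that contain a cycle of length at most $M$. We first show that little is lost by planting only $H^\circ$.

Let $\cF$ be the set of unlabeled finite graphs, the empty one included, whose components are all unicyclic with a cycle of length at most $M$. For $F\in\cF$ with $k$ nodes,
\[
\P(H^\circ\cong F)=\frac{(n)_k}{\aut(F)}\,q^k(1-q)^{kn+O(1)}\big(e^{-\sigma}+o(1)\big)\ \to\ \omega(F):=\frac{e^{-\sigma}(\lambda_1e^{-\lambda_1})^k}{\aut(F)} .
\]
The exponential generating function of rooted labeled trees takes the value $\lambda_1$ at $\lambda_1e^{-\lambda_1}$. The exponential formula then gives $\sum_{F\in\cF}\omega(F)=1$. In particular, $\vv(H^\circ)=O_P(1)$.

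Condition on $H^\circ$, and suppose it has $k$ nodes. The rest of $H$ is a $\G(n-k,q)$ graph, conditioned to have no cycle of length at most $M$, on a uniform subset of $[N]\setminus V(H^\circ)$. Placing it on a uniform subset of $[N]$ instead changes its law by at most $kn/N$ in total variation. By \eqref{dp} and Proposition~\ref{prp:main}(b), with $n-k$ in place of $n$, we obtain
\begin{equation}\label{reduce}
\limsup_N\TV(\cG_0\cup H,\ \cG_0\cup H^\circ)\le\delta_M .
\end{equation}

The likelihood ratio of $\cG_0\cup H^\circ$ with respect to $\cG_0$, evaluated at $\cG_0$, is
\[
L^\circ=\sum_F\P(H^\circ\cong F)\,\frac{X_F}{\E X_F}.
\]
Here $F$ ranges over all possible isomorphism types of $H^\circ$, and $X_F$ counts the copies of $F$ in $\cG_0$. For $F\in\cF$ we have $\E X_F\to\lambda_0^{\vv(F)}/\aut(F)$, so the coefficient of $X_F$ tends to $e^{-\sigma}z^{\vv(F)}$.

Consider the graph made of $\nu_\ell$ disjoint cycles of each length $\ell\le M$, with an independent $\PGW(\lambda_0)$ tree rooted at each node. By Lemma~\ref{lem:std}(a), the counts $(X_F)_{F\in\cF}$ converge in finite-dimensional distributions to the counts $X_F^\infty$ in this graph. A subgraph of it that belongs to $\cF$ is specified by a set of cycles and a root subtree at each of their nodes. Therefore
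\[
e^{-\sigma}\sum_{F\in\cF}z^{\vv(F)}X_F^\infty\overset{d}{=}\Lambda_M .
\]
The terms of $L^\circ$ outside a finite set $\cF_0\subset\cF$ have total mean tending to $1-\sum_{F\in\cF_0}\omega(F)$, which can be made arbitrarily small. Hence $L^\circ$ converges in law to $\Lambda_M$.

With \eqref{risk} and \eqref{reduce}, this gives $\limsup_N|\gamma_N^*-\E[1\wedge\Lambda_M]|\le\delta_M$. Letting $M\to\infty$ proves the convergence. The limit is positive by Theorem~\ref{thm:lower}. It is at most $\E[1\wedge\Lambda_3]<1$, because $1\wedge\Lambda_M$ is a supermartingale.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Adapting to unknown $\lambda_1$ and $n$}

For given $(t,\cB)$, the comb test depends only on $N$ and $\lambda_0$, and its type I error tends to zero. There are countably many such pairs. Enumerate them, and reject when any of the first $j_N$ comb tests rejects. If $j_N\to\infty$ slowly enough, the type I error still tends to zero and the running time is $N^{1+o(1)}$. This single test requires neither $\lambda_1$ nor $n$, and it is asymptotically powerful in the whole range of Theorem~\ref{thm:comb}.

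\subsection{Open problems}

When $n\asymp\sqrt N$, Corollary~\ref{cor} gives the boundary, but Theorem~\ref{thm:risk} does not apply. Counts of small trees are then informative, and we expect them to contribute a lognormal factor to the likelihood ratio.

\begin{open}
Find the limit of $\gamma_N^*$ when $n^2/N$ converges to a positive constant and $\lambda_1\le1\wedge\sqrt{\lambda_0/e}$.
\end{open}

If $\tau<1<\lambda_1$, resampling as in Section~\ref{sec:prelim} lowers $\lambda_1$ to $1$, and the comb test applies. So when $\tau<1$, every detectable community is detectable in nearly linear time. We have no such statement when $\tau=1$.

\begin{open}
Suppose $\tau(\lambda_0,\kappa)=1$. For which $\lambda_1>1$ can detection be achieved in polynomial time?
\end{open}

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:V}}\label{sec:V}

Let $P$ be the law of $Z$, and let $\tilde Z$ have the size-biased law $\tilde P(dx)=xP(dx)/r$. In \eqref{rde}, the $Z_i$ form a Poisson process with intensity $\lambda_0P$. Reweighting by $Z/r=e^{-\lambda_1}\prod_i(1+Z_i)$ turns it into a Poisson process with intensity $\lambda_0(1+x)P(dx)=\lambda_0P(dx)+\lambda_1\tilde P(dx)$. It follows that $\tilde P$ is a fixed point of $\Phi_1$, where $\Phi_\theta$ is the map on laws given by
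\[
\Phi_\theta:\quad U\ \longmapsto\ \theta Z\prod_{i=1}^{D_1}(1+U_i).
\]
Here $D_1\sim\Poi(\lambda_1)$, the $U_i$ are copies of $U$, and all the variables are independent.

The map $\Phi_\theta$ preserves the stochastic order, and its iterates started from $0$ increase to $V_\theta$. Hence $V_1$ is stochastically smaller than $\tilde Z$, and $\E V_1^{\beta-1}\le\E Z^\beta/r<\infty$.

Now let $u=\lambda_1\E\tilde Z^s=\lambda_0\E Z^{1+s}$, which is less than $1$ by Lemma~\ref{lem:Z}(d). Pick $v\in(u,1)$ and define $\theta>1$ by $\theta^sue^{-u}=ve^{-v}$. Let $U^{(t)}$ be the iterates of $\Phi_\theta$ started from $\tilde Z$. They dominate both $\tilde Z$ and the iterates started from $0$.

Put $v_t=\lambda_1\E[(U^{(t)})^s]$. Comparing the $s$-th moments of $\Phi_\theta(U^{(t)})$ and $\Phi_1(\tilde Z)$, we get
\[
v_{t+1}=\theta^su\exp\Big(\lambda_1\E(1+U^{(t)})^s-\lambda_1\E(1+\tilde Z)^s\Big)\le\theta^su\,e^{v_t-u}=v\,e^{v_t-v}.
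\]
The inequality holds because $x\mapsto(1+x)^s-x^s$ is nonincreasing. Since $v_0=u<v$, induction gives $v_t\le v$ for all $t$. Therefore $\lambda_1\E V_\theta^s\le v<1$.\qed

\subsection{Proof of Lemma~\ref{lem:comp}}\label{sec:comp}

\noindent{\bf Expansion.} Let $W_f=\one\{f\in\cG'\}$ and $\xi_f=W_f/p'$. The $\xi_f$ are independent with mean one. We use $\one\{f\in\cG'\cup H\}\le W_f+\one\{f\in H\}$, expand the products, and apply \eqref{muM}. This gives
\begin{equation}\label{expand}
L_M(\cG'\cup H)\le\sum_{H'}\mu_M(H')\prod_{f\in H'}\xi_f+\sqrt M\sum_{\emptyset\ne J\subset H}\frac{\mu(H'\supset J)}{(p')^{\ee(J)}}\,F_J,
\end{equation}
where $F_J$ is the average of $\prod_{f\in H'\setminus J}\xi_f$ over $H'\sim\mu$ conditioned on $H'\supset J$. By \eqref{q} we have $q/p'\le1/\eps$, so
\begin{equation}\label{coef}
\frac{\mu(H'\supset J)}{(p')^{\ee(J)}}=\frac{(n)_{\vv(J)}}{(N)_{\vv(J)}}\Big(\frac q{p'}\Big)^{\ee(J)}\le r^{\vv(J)}\eps^{\vv(J)-\ee(J)} .
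\end{equation}
We apply Lemma~\ref{lem:dec} to the right-hand side of \eqref{expand}. In the first sum we give every variable the label $*$, so that this sum becomes $1$.

\medskip\noindent{\bf Labels in $F_J$.} Let $K=V(J)$ and $k=|K|\le n$, and put
\[
m=\lceil(n/k)^{2/5}\rceil,\qquad d=k(m+1).
\]
The conditional law of $H'$ can be generated in two stages. First build a graph on $K$ and $n-k$ auxiliary nodes, which contains $J$ and contains each other pair independently with probability $q$. Then send the auxiliary nodes into $[N]\setminus K$ by an independent uniform injection. We regard $F_J$ as having one monomial for each such graph and injection.

Before applying the injection, we explore the graph. Declare all the nodes of $K$ discovered. For each $u\in K$ in turn, grow a breadth-first tree from $u$, by examining one at a time the pairs between the current node and the undiscovered nodes. The search from $u$ is \emph{interrupted} as soon as its tree has $m+1$ nodes. Otherwise it runs out of pairs and is \emph{complete}. No pair is examined twice, no pair inside $K$ is examined, and at most $d$ nodes are ever discovered.

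The \emph{outcome} consists of the set $I\subset K$ of roots of complete searches, together with the images $(T_u)_{u\in I}$ of their trees in $[N]$. We label each edge of $T_u$ by the path in $T_u$ that starts at $u$ and ends with this edge. All the other edges of $H'\setminus J$ get the label $*$.

The decoupled variables are thus $W_\gamma/p'$, where $\gamma$ ranges over the self-avoiding paths in $[N]$ and the $W_\gamma$ are independent Bernoulli$(p')$ variables. The same family $(W_\gamma)$ serves for all $J$. Writing $\gamma\in T_u$ for the paths of $T_u$ that start at $u$ and have at least one edge, $F_J$ becomes
\begin{equation}\label{Fhat}
\hat F_J=\sum_{I,(T_u)}\P\big(\text{the outcome is }I,(T_u)\big)\prod_{u\in I}\prod_{\gamma\in T_u}\frac{W_\gamma}{p'} .
\end{equation}

\medskip\noindent{\bf Probability of an outcome.} Condition on the earlier searches. By Lemma~\ref{lem:std}(c), the search from $u$ is interrupted with probability at most $m^{-1/2}$. For it to be complete with a prescribed tree $T$, the edges of $T$ must be present. Also, every pair between $T$ and a node still undiscovered at the end of this search must be absent, and there are at least $n-d$ such nodes. This has probability at most $q^{|T|-1}e^{-q(n-d)|T|}$.

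Fix a possible outcome, and let $j=\sum_{u\in I}(|T_u|-1)\le n-k$ be its number of non-root nodes. There are at most $n^j$ choices for their preimages. Each choice is mapped correctly by the injection with probability $1/(N-k)_j\le(N-n)^{-j}$. Therefore
\[
\frac{\P\big(\text{the outcome is }I,(T_u)\big)}{(p')^{j}}\le m^{-(k-|I|)/2}\prod_{u\in I}\Big(\frac{nq}{(N-n)p'}\Big)^{|T_u|-1}e^{-q(n-d)|T_u|}.
\]
By \eqref{q} and $n^2=O(N)$, we have $nq/((N-n)p')\le re^{O(1/n)}$ and $q(n-d)\ge\lambda_1-O(d/n)$. Since $\sum_{u\in I}|T_u|\le d$, there is a constant $C$ such that the last display is at most
\begin{equation}\label{outcome}
e^{Cd^2/n}\,m^{-(k-|I|)/2}\prod_{u\in I}\frac{z^{|T_u|}}{r}.
\end{equation}

\medskip\noindent{\bf Summation.} For $u\in[N]$, consider the paths from $u$ all of whose nontrivial initial segments $\gamma$ have $W_\gamma=1$. They form a rooted tree, and these trees are independent for different $u$. Each node has at most $N$ potential children, which are present independently with probability $p'=\P(\Poi(p_0)\ge1)$. We can therefore enlarge these trees to independent $\PGW(\lambda_0)$ trees. Let $Z_u$ be the corresponding sums \eqref{Z}.

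Distinct trees $T$ in $[N]$ rooted at $u$ have distinct sets of paths, so $\sum_Tz^{|T|}\prod_{\gamma\in T}W_\gamma\le Z_u$. We insert \eqref{outcome} in \eqref{Fhat} and drop the requirement that the $T_u$ be disjoint. Using $Z_u/r\ge e^{-\lambda_1}\ge1/e$, we get
\[
\hat F_J\le e^{Cd^2/n}\prod_{u\in K}\Big(m^{-1/2}+\frac{Z_u}r\Big)\le\exp\Big(\frac{Cd^2}{n}+\frac{ek}{\sqrt m}\Big)\,r^{-k}\prod_{u\in K}Z_u .
\]
Our choice of $m$ gives $d^2/n\le9k^{6/5}n^{-1/5}$ and $k/\sqrt m\le k^{6/5}n^{-1/5}$. With \eqref{coef}, the decoupled right-hand side of \eqref{expand} is at most $1+\sqrt MR(H)$ for $C_0=9C+e$. The lemma follows since $\varphi$ is nondecreasing.\qed

\subsection{Proof of Lemma~\ref{lem:sums}}\label{sec:sums}

We condition on $S$. The three sums are then polynomials in the independent variables $\one\{f\in H\}$ and $Z_u$, so Lemma~\ref{lem:dec} applies to them. Since $n=O(N^\kappa)$ and $\beta/(\beta-1)=1/\kappa$, we have
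\begin{equation}\label{scale}
n\eps^{\beta-1}=O(1),\qquad n\eps^s=O(n^{s/8}).
\end{equation}

\medskip\noindent{\bf (a)} For a tree $J$, we have $\vartheta^{\vv(J)}a(J)=\eps\prod_{u\in V(J)}(\vartheta Z_u)$. Root $J$ at its smallest node. Label each of its node and edge variables by the path from the root that ends with this node or edge.

After decoupling, the open paths from a given root form a tree with independent marks distributed as $Z$. Its offspring numbers are dominated by $\Bin(n-1,q)$, and hence by $\Poi(\lambda_1)$. Different roots give independent trees. So, for every nondecreasing concave $\varphi$ with $\varphi(0)=0$,
\[
\E\varphi\big(\At(\vartheta)\big)\le\E\varphi\Big(\eps\sum_{u\in S}V_{\vartheta,u}\Big)\le n\,\E\varphi(\eps V_\vartheta),
\]
where the $V_{\vartheta,u}$ are copies of \eqref{V}.

By \eqref{scale} and Lemma~\ref{lem:V}, the choice $\varphi(x)=x^s$ gives $\At(\theta)=O_P(n^{1/8})$, and $\varphi(x)=x^{\beta-1}$ gives $\At(1)=O_P(1)$. If $\beta<2$, the choice $\varphi(x)=1\wedge x$ gives
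\[
\E[1\wedge\At(1)]\le n\eps^{\beta-1}\,\E\big[\eps^{1-\beta}\wedge(\eps^{2-\beta}V_1)\big].
\]
The last integrand is at most $V_1^{\beta-1}$ and tends to zero. So $\At(1)=o_P(1)$ by dominated convergence.

\medskip\noindent{\bf (b)} For a unicyclic $J$, we have $\theta^{\vv(J)}a(J)=\prod_{u\in V(J)}(\theta Z_u)$. Such a $J$ is a cycle $c$ with a tree rooted at each of its nodes. Label the edges of the cycle by $c$. Label every other variable by the pair formed by $c$ and its path from the root of its tree.

As in (a), the decoupled sum is at most $\sum_c\zeta_c\prod_{u\in c}V_{\theta,c,u}$, with all the variables independent. Here $\zeta_c$ is Bernoulli$(q^\ell)$ when $c$ has length $\ell$. There are at most $n^\ell$ cycles of length $\ell$, and $x\mapsto x^s$ is subadditive. Therefore
\[
\E[\Ac^M(\theta)^s]\le\sum_{\ell>M}(nq)^\ell(\E V_\theta^s)^\ell\le\sum_{\ell>M}\chi^\ell .
\]

\medskip\noindent{\bf (c)} If $\lambda_1<1$, the sum is empty whp by Lemma~\ref{lem:std}(b). Otherwise, choose integers $h=h_N$ with $h/\log N\to\infty$ and $h^3/n\to0$. Every complex graph contains a path with two extra edges, joining each end to a node of the path. The expected number of these configurations in $H$ with at most $h$ nodes is at most $\sum_{j\le h}j^2n^jq^{j+1}\le h^3/n$. So whp every complex $J\subset H$ has more than $h$ nodes.

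Let $X=O_P(1)$ be the total excess of $H$. If $T$ is a spanning tree of a connected $J\subset H$, then $a(J)\le\eps^{-X-1}a(T)$. Each tree $T$ spans at most $2^{X+1}$ such graphs $J$. Hence, whp,
\[
\Ax(\sqrt\theta)\le(2/\eps)^{X+1}\theta^{-h/2}\At(\theta)\le\exp\big(O_P(\log N)-\tfrac12h\log\theta\big)=o_P(1).
\]

\medskip\noindent{\bf (d)} Let $A=\At+\Ac^2+\Ax$. Since $a(J)$ is multiplicative over the components of $J$,
\[
\sum_{\emptyset\ne J\subset H}\vartheta^{\vv(J)}a(J)\le e^{A(\vartheta)}-1 .
\]
Fix $\eta\in(0,1)$ with $C_0\eta^{1/5}\le\frac14\log\theta$. We split $R(H)$ according to $k=\vv(J)$.

\begin{itemize}
\item When $k\le n^{1/7}$, the exponential factor in $R(H)$ is at most $\exp(C_0n^{-1/35})$. These terms contribute at most $(1+o(1))(e^{A(1)}-1)$. By (a)--(c), this equals $\exp(\At(1)+\Ac^2(1))-1+o_P(1)$.

\item When $n^{1/7}<k\le\eta n$, the factor is at most $\theta^{k/4}\le\theta^{-n^{1/7}/4}\theta^{k/2}$. These terms contribute at most $\theta^{-n^{1/7}/4}e^{A(\sqrt\theta)}$. This is $o_P(1)$, because $A(\sqrt\theta)=O_P(n^{1/8})$ by (a)--(c).

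\item When $k>\eta n$, let $D=\lceil\sqrt{\log N}\rceil$. By Lemma~\ref{lem:std}(c), the expected number of nodes in components of $H$ larger than $D$ is at most $nD^{-1/2}$. The expected number of nodes in the other components that contain a cycle is at most $D\sum_{\ell\le D}1/(2\ell)=o(n)$. So whp all but $\eta n/2$ nodes of $S$ lie in tree components of size at most $D$.

Every $J$ in this range then has at least $\eta n/(2D)$ tree components. Consequently, whp all these $J$ satisfy $\vv(J)-\ee(J)\ge\eta n/(2D)-X\ge\eta n/(3D)$. Their contribution is then at most
\[
\eps^{\eta n/(3D)}\cdot2^{\ee(H)}e^{C_0n}\prod_{u\in S}(1+Z_u)=\eps^{\eta n/(3D)}\,e^{O_P(n)} .
\]
This is $o_P(1)$, since $\log(1/\eps)\ge\frac12\log N-O(1)$.
\end{itemize}
Adding the three contributions proves (d).\qed

\end{document}
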